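\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\omv}{\mathsf{OMv}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
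\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\trunc}{trunc}

\title{A Short Proof of the Hardness of\\ Dynamic Least-Squares Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Peng and Weinstein proved that maintaining a $1.01$-approximate solution to a $d$-variable least-squares regression (LSR), under row insertions and deletions, takes $d^{2-o(1)}$ amortized time unless the Online Matrix-Vector ($\omv$) Conjecture fails. We replace their chain of four reductions by one loop on one integer instance, analyzed by expanding a square. The same argument gives the lower bound for every constant approximation factor, and gives $d^{2-o(1)}/C^2$ for factors $C\le d^{1/2-\Omega(1)}$. It also extends to oblivious adversaries. Independently, we give a short proof of their upper bound for adaptive insertions, which is the other half of the separation between fully and partially dynamic LSR.
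\end{abstract}

\section{Introduction}

In least-squares regression (LSR) one is given rows $\bA\in\R^{m\times d}$ and labels $\bb\in\R^m$, and looks for a vector $\bx$ that makes $\bA\bx$ close to $\bb$. For $C\ge 1$, call $\bx$ a \emph{$C$-approximate solution} if
\begin{equation}\label{eq:apx}
\|\bA\bx-\bb\|_2\le C\cdot\min_{\bx'\in\R^d}\|\bA\bx'-\bb\|_2 .
\end{equation}
For a tall static matrix, allowing $C=1+\eps$ brings the running time close to the time needed to read the input \cite{CW17,MM13,NN13}.

\paragraph{Dynamic least squares}
Now let the rows change one at a time, with a solution due after each change. The problem is \emph{fully dynamic} if rows may come and go, and \emph{partially dynamic} if they are only inserted. Recursive least squares \cite{Pla50,Kal60} keeps the exact solution with $O(d^2)$ operations per update, whereas reading a row takes only $O(d)$. Can approximation close this gap?

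The main theorem of Jiang, Peng and Weinstein \cite[Theorems 1.2 and 4.1]{JPW23} says that in the fully dynamic setting it cannot, for $C=1+\eps$ with $\eps$ up to $0.01$, assuming the $\omv$ Conjecture of \cite{HKNS15}. The purpose of this paper is to prove that theorem simply. The simpler proof also yields a stronger statement.

\begin{theorem}[Lower bound for fully dynamic LSR, informal]\label{thm:lb-informal}
Assume the $\omv$ Conjecture. For every constant $C$, maintaining a $C$-approximate solution over $\poly(d)$ row insertions and deletions takes $d^{2-o(1)}$ amortized time. More generally, it takes $d^{2-o(1)}/C^2$ amortized time whenever $C\le d^{1/2-\Omega(1)}$.
\end{theorem}

The whole proof is in Sections~\ref{sec:instance} and~\ref{sec:reduction}. It starts from Boolean $\omv$, invokes no outside result, and feeds the data structure only integers of $O(\log d)$ bits. The bound in \cite{JPW23} is for data structures that withstand an adaptive adversary. One more paragraph (Section~\ref{sec:oblivious}) extends ours to those that are only correct, with high probability, on update sequences fixed in advance.

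The authors of \cite{JPW23} also show that approximation does help when there are no deletions. To make the resulting separation self-contained, we include a short proof of this too.

\begin{theorem}[Adaptive insertions, informal]\label{thm:ub-informal}
A $(1+\eps)$-approximate solution can be maintained over $T$ adaptive row insertions, with probability $0.9$, in total time
$O(\nnz(\bA^{(T)})\log T+\eps^{-3}d^5\log\kappa\,\log^2T)$. Here $\kappa$ bounds the ratio of the largest to the smallest singular value seen during the sequence.
\end{theorem}

The additive term in \cite[Theorem 1.1]{JPW23} is $\eps^{-4}d^5\log^4\kappa\,\log^3T$.

\subsection{Related work}

\paragraph{Fine-grained complexity}
The $\omv$ Conjecture \cite{HKNS15} underlies many lower bounds for dynamic problems, including problems in exact linear algebra \cite{BNS19}. The recent algorithms of Alman and Vassilevska Williams \cite{AV26} refute some cases of the \emph{hinted} variants proposed in \cite{BNS19}. We use only the unhinted conjecture, which to our knowledge remains open.

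\paragraph{Regression under adaptive insertions}
Online row sampling \cite{CMP20} was analyzed against adaptive adversaries in \cite{BHM21,JPW23}, and Goranci et al.\ \cite{GKPZZ26} showed that it is robust with a near-optimal number of samples. Our proof of Theorem~\ref{thm:ub-informal} aims at brevity rather than the best dependence on $d$. It combines three known ideas: changing the output rarely \cite{BJWY22}, counting the changes with a determinant \cite{APS11}, and compressing each batch with fresh randomness, as in merge-and-reduce \cite{BHM21}.

\paragraph{Comparison to the original proof}
The only earlier proof of the lower bound that we know is that of \cite{JPW23}, which has four steps. Boolean $\omv$ is first reduced to multiplication by a real positive definite matrix. An eigendecomposition and the binary digits of the eigenvalues turn this into $O(\log d)$ high-accuracy projection problems. Two nested loops, alternating between oracles for a subspace and for its complement, reduce high-accuracy projection to constant-accuracy projection. Finally, a norm test, a line search and an analysis of three cases extract an approximate projection from a regression solution. One $\omv$ query costs $O(\log^3d)$ updates there, and $O(\log d)$ here.

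We keep two ideas from that proof. One is iterative refinement. The other is the shape of the instance: heavy rows that describe a subspace, a light ridge term, and one row for the query. What we change is the subspace, and the vector whose residual is refined. With these changes all the intermediate problems disappear, so we neither use nor reprove the hardness of approximate $\omv$ from \cite{JPW23}.

Our other ingredients are standard. Imposing constraints through heavy rows is the method of weighting \cite{VL85}. Repeatedly subtracting a vector correlated with the residual is greedy approximation \cite{MZ93,Tem00}. The use of an independent copy for each round in Section~\ref{sec:oblivious} follows \cite{AGM12,KKM13}.

\section{Technical Overview}

\subsection{Lower bound for fully dynamic LSR}

We want to compute $\bB\bz$ for a fixed matrix $\bB$ using a crude solver. Iterative refinement needs the residual of the current answer $\bs$, and the obvious residual $\bB\bz-\bs$ is as hard to compute as the product itself. We avoid this by moving the error to the \emph{input}. Instead of a crude product with the right vector, we ask for an accurate product with a crudely right vector $\by$. The residual is then a difference of vectors that we already hold.

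A regression solver gives exactly this. For a vector $\br$, consider the problem
\[
\text{minimize } \|\by\|_2 \quad\text{subject to}\quad \bw=\bB\by \ \text{ and }\ \langle\br,\by\rangle=\|\br\|_2^2 .
\]
The subspace here is the graph of $\bB$, and only the last constraint depends on $\br$. If the constraints are written as heavy rows, even a $C$-approximate solution obeys them almost exactly. The approximation factor only lets $\|\by\|_2$ grow to $C\|\br\|_2$. So we learn $\bB\by$ for some $\by$ whose angle with $\br$ has cosine at least about $1/C$. Writing
\[
\bB\br=\bB\by/C^2+\bB(\br-\by/C^2)
\]
leaves the same task for a shorter vector, and we repeat.

\subsection{Algorithm for partially dynamic LSR}

The loss of a fixed solution on a new row takes one inner product to compute, and insertions never lower the optimum. We therefore keep the current solution until its loss has grown by a factor $1+\Theta(\eps)$, and only then sketch the waiting rows and solve again. Each such event raises the determinant of the Gram matrix, so there are few of them. Adaptivity does no harm, since every sketch is drawn after its input is fixed.

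\section{Preliminary}

\paragraph{Notations}
From here on $\|\cdot\|$ is the Euclidean norm. The map $\trunc:\R^n\to\Z^n$ rounds every coordinate toward zero. It moves each coordinate by less than $1$ and never increases the norm. We write $\nnz(\bA)$ for the number of nonzero entries of $\bA$.

\subsection{Model}

We use the model of \cite{JPW23}, where an ``$\eps$-approximate'' solution means $C=1+\eps$ in \eqref{eq:apx}.

\begin{definition}[Dynamic LSR]
A data structure preprocesses, in $\poly(d)$ time, an invertible matrix $\bM^{(0)}=[\bA^{(0)},\bb^{(0)}]\in\R^{(d+1)\times(d+1)}$. It then receives up to $T$ updates. The $t$-th update inserts or deletes one labeled row, producing $\bM^{(t)}=[\bA^{(t)},\bb^{(t)}]$, and the data structure responds with a vector in $\R^d$. It \emph{succeeds} with factor $C$ and amortized time $\tau$ if all responses are $C$-approximate and the updates take total time at most $T\tau$.
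\end{definition}

An \emph{adaptive} adversary sees each response before choosing the next update, while an \emph{oblivious} one fixes all updates beforehand. Unless we say otherwise, we require success with probability $2/3$ against an adaptive adversary. The lower bound is for the Word RAM with $O(\log d)$-bit words, each number occupying $O(1)$ words. The upper bound counts arithmetic operations.

\section{Lower bound for fully dynamic LSR}

\begin{theorem}[Formal version of Theorem~\ref{thm:lb-informal}]\label{thm:lb}
Fix a constant $0<\gamma<1/2$. Let $C=C(d)$ be an integer with $1\le C\le d^{1/2-\gamma}$, and let $T=\poly(d)$ satisfy $T\ge 15\,C^2d\ln d$. If the $\omv$ Conjecture holds, then no data structure maintains a $C$-approximate solution for fully dynamic LSR over $T$ updates in amortized time $O(d^{2-\gamma}/C^2)$.
\end{theorem}

A $(1+\eps)$-approximate solution with $\eps\le1$ is $2$-approximate, so the case $C=2$ gives \cite[Theorem 4.1]{JPW23}. We assume the conjecture in the same form as that paper.

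\begin{conjecture}[$\omv$ Conjecture, \cite{HKNS15}]
An algorithm may spend $\poly(n)$ time preprocessing a matrix $\bB\in\{0,1\}^{n\times n}$. It then receives $Q$ vectors $\bz\in\{0,1\}^n$, where $n\le Q\le\poly(n)$, and must output the Boolean product of $\bB$ with each one before seeing the next. For no constant $\gamma>0$ can this be done in amortized time $O(n^{2-\gamma})$ per vector with error probability at most $1/3$.
\end{conjecture}

We will compute $\bB\bz$ over the integers. Its support is the Boolean product.

\subsection{The regression instance}\label{sec:instance}

Let $d=2n$, with $n$ sufficiently large; in particular $C^2\le n$.\footnote{For $d=2n+1$, add one variable and one row asking it to be zero. This adds a nonnegative term to \eqref{eq:loss} that can be made zero, and the proof is unchanged.} Split the variables as $\bx=(\by,\bw)\in\R^n\times\R^n$ and put $W=4n^4$. For a nonzero $\br\in\Z^n$ define
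\[
\bA_{\br}=\begin{bmatrix}\bI_n&\zero\\ W\bB&-W\bI_n\\ W\br^\top&\zero\end{bmatrix},
\qquad
\bb_{\br}=\begin{bmatrix}\zero\\ \zero\\ W\|\br\|^2\end{bmatrix}.
\]
Only the last row, which we call the \emph{query row}, depends on $\br$. The square matrix $[\bA_\br,\bb_\br]$ is lower triangular with nonzero diagonal, hence invertible. The squared loss is
\begin{equation}\label{eq:loss}
\|\bA_\br\bx-\bb_\br\|^2=\|\by\|^2+W^2\|\bB\by-\bw\|^2+W^2\big(\langle\br,\by\rangle-\|\br\|^2\big)^2 .
\end{equation}

\begin{lemma}[One round]\label{lem:round}
Suppose $1\le\|\br\|^2\le n^7$. Every $C$-approximate solution $(\by,\bw)$ for $(\bA_\br,\bb_\br)$ satisfies
\[
\|\bB\by-\bw\|\le\frac14
\qquad\text{and}\qquad
\Big\|\br-\frac{\by}{C^2}\Big\|^2\le\Big(1-\frac1{2C^2}\Big)\|\br\|^2 .
\]
\end{lemma}

\begin{proof}
The point $(\br,\bB\br)$ has squared loss $\|\br\|^2$. So at $(\by,\bw)$, each of the three terms of \eqref{eq:loss} is at most $C^2\|\br\|^2\le n^8=W^2/16$. In order, the three terms give
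\[
\|\by\|^2\le C^2\|\br\|^2,\qquad
\|\bB\by-\bw\|\le\tfrac14,\qquad
\langle\br,\by\rangle\ge\|\br\|^2-\tfrac14\ge\tfrac34\|\br\|^2 .
\]
Therefore
\[
\Big\|\br-\frac{\by}{C^2}\Big\|^2
=\|\br\|^2-\frac{2\langle\br,\by\rangle}{C^2}+\frac{\|\by\|^2}{C^4}
\le\Big(1-\frac{3}{2C^2}+\frac1{C^2}\Big)\|\br\|^2 .\qedhere
\]
\end{proof}

\subsection{Reduction from OMv to fully dynamic LSR}\label{sec:reduction}

Given $\bB$, initialize the data structure on $[\bA_\br,\bb_\br]$ with $\br=(1,0,\dots,0)$. Answer each query $\bz$ by Algorithm~\ref{alg:reduction}.

\begin{algorithm}[H]
\caption{Computing $\bB\bz$ for $\bz\in\{0,1\}^n$}\label{alg:reduction}
\begin{algorithmic}[1]
\State $\br\gets n^3\bz$, \ $\bs\gets\zero$
\While{$\br\ne\zero$}
  \State Insert the query row for $\br$, delete the old query row, and read the solution $(\by,\bw)$
  \State $\br\gets\trunc(\br-\by/C^2)$, \ $\bs\gets\trunc(\bs+\bw/C^2)$
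\EndWhile
\State \Return the integer vector nearest to $\bs/n^3$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness]\label{lem:correct}
If all solutions read are $C$-approximate, then Algorithm~\ref{alg:reduction} returns $\bB\bz$ after at most $K:=\lceil14\,C^2\ln n\rceil$ rounds.
\end{lemma}

\begin{proof}
At the start $\|\br\|^2\le n^7$. Truncation does not increase the norm, so by Lemma~\ref{lem:round} each round multiplies $\|\br\|^2$ by at most $1-1/(2C^2)$. Since $n^7(1-1/(2C^2))^K<1$, the integer vector $\br$ reaches $\zero$ within $K$ rounds.

The vector $\bs+\bB\br$ equals $n^3\bB\bz$ at the start and $\bs$ at the end. One round changes it by
\[
(\bw-\bB\by)/C^2+\be+\bB\be',
\]
where $\be,\be'\in[-1,1]^n$ are the truncation errors in $\bs$ and $\br$. By Lemma~\ref{lem:round}, each coordinate of this change is at most $\frac14+1+n$ in absolute value. So at the end
\[
\|\bs-n^3\bB\bz\|_\infty\le K(n+2)=O(n^2\log n)<n^3/2,
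\]
and $\bs/n^3$ rounds to $\bB\bz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose a data structure has amortized time $\tau=O(d^{2-\gamma}/C^2)$. A query makes at most $2K$ updates, so $T$ updates suffice for $Q=\lfloor T/(2K)\rfloor\ge n$ queries. With probability at least $2/3$ the data structure succeeds, and then all $Q$ answers are correct by Lemma~\ref{lem:correct}.

In that event, every entry of the instance is an integer of absolute value at most $4n^{11}$, and a round takes $O(n)$ time outside the data structure. The total time is $T\tau+O(QKn)=O(QK(\tau+n))$; we halt any run that exceeds this budget. As $K=O(C^2\log n)$ and $C^2\le d^{1-2\gamma}$, this is $O(n^{2-\gamma}\log n)$ per query. The preprocessing is polynomial, so the $\omv$ Conjecture fails.
\end{proof}

\subsection{Extension to oblivious adversary}\label{sec:oblivious}

\begin{theorem}
The conclusion of Theorem~\ref{thm:lb} also holds for data structures that succeed with probability at least $1-1/d$ against an oblivious adversary.
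\end{theorem}

\begin{proof}
Initialize $K$ independent copies $D_1,\dots,D_K$, and run the $k$-th round of every query on $D_k$. Fix $\bB$ and a sequence of $Q=\lfloor T/2\rfloor$ queries, so that each copy receives at most $T$ updates.

Every query starts afresh from $\br=n^3\bz$. Thus the update sequence of $D_1$ is fixed, and that of $D_k$ is determined by the updates and responses of $D_{k-1}$. By induction, it depends only on the coins of $D_1,\dots,D_{k-1}$. Condition on any values of these coins for which those copies succeed. Then $D_k$ faces a fixed sequence, and fails with probability at most $1/d$. Hence all copies succeed with probability at least $1-K/d=1-o(1)$. In that case Lemma~\ref{lem:correct} applies, and the total time is $KT\tau+O(QKn)=O(QK(\tau+n))$ as before.
\end{proof}

\section{Partially dynamic LSR with incremental updates}

Nothing in this section is used in the lower bound. We assume that no inserted row $(\ba,\beta)$ has $\ba=\zero$. Such a row adds the same amount to every squared loss and can be ignored.

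\begin{theorem}[Formal version of Theorem~\ref{thm:ub-informal}]\label{thm:ub}
Let $0<\eps,\delta<1/8$ and $\ell=\log(T/\delta)$. Suppose all updates are insertions and the singular values of every $\bM^{(t)}$ lie in $[\sigma,\kappa\sigma]$, where $\sigma>0$ and $\kappa\ge2$. There is a data structure that, with probability at least $1-\delta$ against an adaptive adversary, outputs a $(1+\eps)$-approximate solution after every update and has total update time
\[
O\big(\nnz(\bA^{(T)})\,\ell+\eps^{-3}d^5\ell^2\log\kappa\big).
\]
\end{theorem}

\subsection{Data structure}

For positive semidefinite matrices, write $\bX\approx_\eta\bY$ if $e^{-\eta}\bY\preceq\bX\preceq e^{\eta}\bY$. We need one standard fact about \emph{static} sketching.

\begin{fact}[CountSketch, \cite{CW17,MM13,NN13}]\label{fact:cs}
For $0<\eta<1$ there is $k=O(d^2/\eta^2)$ with the following property. Let $\bS\in\R^{k\times m}$ have independent columns, each with a random sign in one uniformly random position and zeros elsewhere. For any fixed $\bN\in\R^{m\times(d+1)}$, we have $(\bS\bN)^\top\bS\bN\approx_\eta\bN^\top\bN$ with probability at least $0.9$.
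\end{fact}

The usual median trick raises the success probability.

\begin{lemma}\label{lem:gram}
Given $\bN\in\R^{m\times(d+1)}$ with no zero row, one can compute in time $O(\nnz(\bN)\,\ell+\eta^{-2}d^4\ell^2)$ a matrix $\bX$ such that $\bX\approx_\eta\bN^\top\bN$ with probability at least $1-\delta/T$.
\end{lemma}

\begin{proof}
Form $O(\ell)$ independent estimates by Fact~\ref{fact:cs} with accuracy $\eta/3$, each in time $O(\nnz(\bN)+kd^2)$. By a Chernoff bound, more than half are accurate with probability at least $1-\delta/T$. Return an estimate that is $\approx_{2\eta/3}$ to more than half of the estimates. Every accurate estimate qualifies, and every qualifying estimate is $\approx_{2\eta/3}$ to an accurate one. Each of the $O(\ell^2)$ comparisons takes time $O(d^3)$.
\end{proof}

Set $\eta=\eps/2$. The data structure stores
\begin{itemize}
\item a matrix $\widetilde\bG$, initially $(\bM^{(0)})^\top\bM^{(0)}$;
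\item the vector $\bu$ of the form $(\bx,-1)$ that minimizes $\bu^\top\widetilde\bG\bu$, and the minimum value $\lambda$;
\item a buffer $\bN$ of labeled rows, initially empty, and the number $\Delta=\|\bN\bu\|^2$.
\end{itemize}
To insert $(\ba,\beta)$, append it to $\bN$ and add $(\langle\ba,\bx\rangle-\beta)^2$ to $\Delta$. If now $\Delta>\eta\lambda$, \emph{rebuild}: apply Lemma~\ref{lem:gram} to $\bN$ with fresh coins, add the result to $\widetilde\bG$, recompute $\bu$ and $\lambda$ in time $O(d^3)$, and empty the buffer. In either case the response is the stored vector $\bx$.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The coins of a rebuild are drawn after its buffer is fixed. So, whatever the adversary does, all calls to Lemma~\ref{lem:gram} succeed with probability at least $1-\delta$. Assume they do. Let $\bG$ be the Gram matrix of all labeled rows outside the buffer, and let $\bG'=\bG+\bN^\top\bN=(\bM^{(t)})^\top\bM^{(t)}$. Summing over the past rebuilds gives $\widetilde\bG\approx_\eta\bG$.

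\medskip\noindent{\bf Correctness.}
Since $\bG'\succeq\bG\succeq e^{-\eta}\widetilde\bG$, the optimal squared loss is at least $e^{-\eta}\lambda$. At every response $\Delta\le\eta\lambda$, so the squared loss of $\bx$ is $\bu^\top\bG\bu+\Delta\le(e^\eta+\eta)\lambda\le e^{2\eta}\lambda$. The ratio is at most $e^{3\eta}\le(1+\eps)^2$.

\medskip\noindent{\bf Runtime.}
When a rebuild is triggered,
\[
\bu^\top\bG'\bu>\bu^\top\bG\bu+\eta\lambda\ge(1+\eta e^{-\eta})\,\bu^\top\bG\bu\ge(1+\eta/2)\,\bu^\top\bG\bu .
\]
Thus $\bG^{-1/2}\bG'\bG^{-1/2}\succeq\bI$ has an eigenvalue above $1+\eta/2$. The rebuild replaces $\bG$ by $\bG'$, so it multiplies $\det\bG$ by at least $1+\eta/2$. This determinant stays between $\sigma^{2(d+1)}$ and $(\kappa\sigma)^{2(d+1)}$, so there are $O(\eps^{-1}d\log\kappa)$ rebuilds. A row costs $O(\nnz(\ba))$ on arrival and takes part in at most one rebuild. Summing the costs in Lemma~\ref{lem:gram} gives the bound.
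\end{proof}

\begin{thebibliography}{GKPZZ26}

\bibitem[AGM12]{AGM12}
Kook Jin Ahn, Sudipto Guha, and Andrew McGregor.
Analyzing graph structure via linear measurements.
In \emph{SODA}, 2012.

\bibitem[APS11]{APS11}
Yasin Abbasi-Yadkori, D\'avid P\'al, and Csaba Szepesv\'ari.
Improved algorithms for linear stochastic bandits.
In \emph{NeurIPS}, 2011.

\bibitem[AV26]{AV26}
Josh Alman and Virginia Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem[BHM$^+$21]{BHM21}
Vladimir Braverman, Avinatan Hassidim, Yossi Matias, Mariano Schain, Sandeep Silwal, and Samson Zhou.
Adversarial robustness of streaming algorithms through importance sampling.
In \emph{NeurIPS}, 2021.

\bibitem[BJWY22]{BJWY22}
Omri Ben-Eliezer, Rajesh Jayaram, David P. Woodruff, and Eylon Yogev.
A framework for adversarially robust streaming algorithms.
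\emph{Journal of the ACM}, 69(2), 2022.

\bibitem[BNS19]{BNS19}
Jan van den Brand, Danupon Nanongkai, and Thatchaphol Saranurak.
Dynamic matrix inverse: Improved algorithms and matching conditional lower bounds.
In \emph{FOCS}, 2019.

\bibitem[CMP20]{CMP20}
Michael B. Cohen, Cameron Musco, and Jakub Pachocki.
Online row sampling.
\emph{Theory of Computing}, 16(15), 2020.

\bibitem[CW17]{CW17}
Kenneth L. Clarkson and David P. Woodruff.
Low-rank approximation and regression in input sparsity time.
\emph{Journal of the ACM}, 63(6), 2017.

\bibitem[GKPZZ26]{GKPZZ26}
Gramoz Goranci, Rasmus Kyng, Maximilian Probst Gutenberg, Yibin Zhao, and Gernot Z\"ocklein.
An online sparsification algorithm from the book.
arXiv:2607.23098, 2026.

\bibitem[HKNS15]{HKNS15}
Monika Henzinger, Sebastian Krinninger, Danupon Nanongkai, and Thatchaphol Saranurak.
Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture.
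In \emph{STOC}, 2015.

\bibitem[JPW23]{JPW23}
Shunhua Jiang, Binghui Peng, and Omri Weinstein.
The complexity of dynamic least-squares regression.
In \emph{FOCS}, pages 1605--1627, 2023. Theorem numbers refer to arXiv:2201.00228.

\bibitem[Kal60]{Kal60}
Rudolph E. Kalman.
A new approach to linear filtering and prediction problems.
\emph{Journal of Basic Engineering}, 82(1), 1960.

\bibitem[KKM13]{KKM13}
Bruce M. Kapron, Valerie King, and Ben Mountjoy.
Dynamic graph connectivity in polylogarithmic worst case time.
In \emph{SODA}, 2013.

\bibitem[MM13]{MM13}
Xiangrui Meng and Michael W. Mahoney.
Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression.
In \emph{STOC}, 2013.

\bibitem[MZ93]{MZ93}
St\'ephane Mallat and Zhifeng Zhang.
Matching pursuits with time-frequency dictionaries.
\emph{IEEE Transactions on Signal Processing}, 41(12), 1993.

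\bibitem[NN13]{NN13}
Jelani Nelson and Huy L. Nguy\^en.
OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings.
In \emph{FOCS}, 2013.

\bibitem[Pla50]{Pla50}
R. L. Plackett.
Some theorems in least squares.
\emph{Biometrika}, 37(1/2), 1950.

\bibitem[Tem00]{Tem00}
Vladimir N. Temlyakov.
Weak greedy algorithms.
\emph{Advances in Computational Mathematics}, 12, 2000.

\bibitem[VL85]{VL85}
Charles Van Loan.
On the method of weighting for equality-constrained least-squares problems.
\emph{SIAM Journal on Numerical Analysis}, 22(5), 1985.

\end{thebibliography}

\end{document}
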